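\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\bA}{\overline{A}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Extraspecial groups of order $p^5$]
{The mod $p$ Betti numbers of the extraspecial groups of order $p^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, we determine the Poincar\'e series of the mod $p$
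cohomology of both extraspecial groups of order $p^5$.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $p$ be an odd prime. Up to isomorphism, two groups occur as central
extensions of $(\Z/p)^{2n}$ by $\Z/p$ with nondegenerate commutator pairing.
They are the extraspecial groups $p_+^{1+2n}$, of exponent $p$, and
$p_-^{1+2n}$, of exponent $p^2$. Cohomology will have coefficients in $\F$
unless others are shown. For a graded vector space $M$ and a finite group $G$,
put
\[ P(M):=\sum_i \dim M^i\,s^i,\qquad P(G):=P(H^*(G)). \]

Quillen \cite{quillenextra} computed the cohomology of all extraspecial
$2$-groups in 1971. The corresponding question at odd primes is an old open
problem, surveyed by Benson and Carlson in \cite{bensoncarlson}. For $n=1$ it
was answered by Lewis \cite{lewis} with integer coefficients, and by Diethelm
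\cite{diethelm} and Leary \cite{leary} modulo $p$. Our subject is the next
case.
\begin{problem} \label{mainprob}
Determine $P(p_+^{1+4})$ and $P(p_-^{1+4})$ for all odd primes $p$.
\end{problem}

To state the answer, write $q:=s^2$ and $[m]_z:=1+z+\cdots+z^{m-1}$, and define
\begin{align*}
\mathsf{h}&:=\frac{[p]_q^4-q^{p-1}}{1-q^{p-1}},\qquad
\mathsf{c}:=(s+q)\mathsf{h}-s,\\
\mathsf{v}&:=q^2[p-1]_q[p]_{q^p}-q^{p^2},\\
\mathsf{b}&:=\frac{(1-q^{p+1})(1+4s-sq-sq^p+q^{-p})}{(1-q)^4}
 -q^{-p}\mathsf{h},\\
\mathsf{H}&:=(1-q^{p^2+1})\mathsf{b}
 +\bigl([p-1]_{q^p}-sq^{p^2-p}\bigr)\mathsf{c}+\mathsf{v}-sq^{p^2},\\
\mathsf{K}&:=(s+q)[p-2]_{q^p}\Bigl(\mathsf{h}-\frac{[p]_q^3}{1-q}\Bigr)
 +\mathsf{v}-q^{p^2-1}-(1-q)q^{p^2-p}\\
&\qquad+\frac{q^{p^2-p}}{1-s}\Bigl(\frac{s(1+[p]_q)}{1-s}+q^{p-1}\Bigr).
\end{align*}
\begin{theorem} \label{mainthm}
For every odd prime $p$,
\begin{align}
P(p_+^{1+4})&=\frac{(1+s)\mathsf{H}-(1+s^{-1})
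\bigl(\mathsf{c}+q^2[p-1]_{q^p}+q^{p^2-p+1}\bigr)}{1-q^{p^2}},
\label{pluseqn}\\
P(p_-^{1+4})&=\frac{(1-q)\mathsf{H}+(s+q)\mathsf{K}}{1-q^{p^2}}.
\label{minuseqn}
\end{align}
\end{theorem}
\noindent
For example, when $p=3$ both series become polynomials on multiplication by
$(1-s)^2(1-s^{18})$. Their coefficients, starting from the constant term, are
\begin{align*}
3_+^{1+4}:&\quad 1,2,2,6,4,7,3,8,7,6,8,5,7,3,6,2,2,1,\\
3_-^{1+4}:&\quad 1,2,2,1,0,1,1,0,1,0,-1,0,0,-1,0,1.
\end{align*}
Groups as small as these two are within the scope of machine methods such as
those of \cite{greenking}. For $p\geq5$ we know of no earlier formula for either
series. The known results for $n\geq2$ include a description of the variety of
the cohomology ring \cite{tyvarieties}, work on the subring generated by Chern
classes \cite{greenleary}, and the existence of nonzero classes vanishing on
all proper subgroups \cite{minh}. We do not determine the ring structure, and
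we do not treat $n\geq3$.

The proof starts from a method suggested by Kropholler and Huebschmann and
carried out for $n=1$ in \cite{leary}. One enlarges the centre to a circle,
computes the cohomology of the resulting Lie group $\tG$, and returns to the
finite group by a Gysin sequence. The spectral sequence for $\tG$ was studied
by Tezuka and Yagita \cite{tycalculations}, and by Yagita \cite{yagita}, who
proved that $H^*(B\tG;\Z)$ has no higher $p$-torsion and that the
Brown--Peterson cohomology of $p_+^{1+4}$ is even. We claim no novelty for its
differentials. We derive them in \S\S3--4 because we need the pages explicitly
as modules.

The Gysin sequence requires the rank of multiplication by a class of degree
$2$, and this cannot be read off from the $E_\infty$ page. The extension
problems are solved in \S\S5--6, by localizing at the rational points of
$\Pp^3$ and using duality for their coordinate ring.

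%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariant cohomology}
Let $V=\F^4$, let $\beta$ denote the Bockstein, and write
\[ \Omega:=H^*(V)=S\otimes\Lambda(\xi_1,\eta_1,\xi_2,\eta_2),\qquad
S:=\F[x_1,y_1,x_2,y_2], \]
where $x_i=\beta\xi_i$ and $y_i=\beta\eta_i$. `Degree' means cohomological
degree, and an element of degree $2d$ is said to have \emph{weight} $d$. Let
$\fm$ be the homogeneous maximal ideal of $S$. An element of an $S$-module is
\emph{$\fm$-torsion} if a power of $\fm$ kills it. Define
\begin{gather*}
\omega:=\xi_1\eta_1+\xi_2\eta_2,\qquad
\nu:=\xi_1\eta_1\xi_2\eta_2=\tfrac12\omega^2,\\
\theta_k:=\sum_i(x_i^{p^k}\eta_i-y_i^{p^k}\xi_i),\qquad
u_k:=\beta\theta_k=\sum_i(x_i^{p^k}y_i-x_iy_i^{p^k}).
\end{gather*}
Then $\theta_0=\beta\omega$, $\theta_1=\mathcal{P}^1\theta_0$ and
$\theta_2=\mathcal{P}^p\theta_1$. We also regard $\omega$ as a symplectic form
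on $V$.

The groups $G_\pm:=p_\pm^{1+4}$ are the central extensions of $V$ with classes
\[ \alpha_+:=\omega,\qquad \alpha_-:=\omega+x_1. \]
Since $x_1$ lifts to an integral class, enlarging the centre of either group to
$S^1$ gives the same extension $\tG$ of $V$. The mod $p$ reduction of its class
is $\theta_0$. Let $W$ be the irreducible unitary representation of $\tG$, of
dimension $p^2$, on which $S^1$ acts by its standard character. Then $V$ acts on
$X:=\Pp(W)$, and we set
\[ H:=H_V^*(X). \]
This is a finitely generated $\Omega$-module.

\begin{proposition} \label{gysinprop}
The series $(1-q^{p^2})P(G_\pm)$ equals
\[ (1-q)P(H)+(s+q)P(\ker(\alpha_\pm|H))
=(1+s)P(H)-(1+s^{-1})P(\alpha_\pm H). \]
\end{proposition}
\begin{proof}
Let $\Sigma$ be the unit sphere of $W$. The Euler class of $W$ has non-nilpotent
restriction to the centre of $G_\pm$. By Duflot's theorem
\cite{duflot,brotohenn} it is therefore not a zero divisor in $H^*(G_\pm)$, so
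\[ P(H^*_{G_\pm}(\Sigma))=(1-q^{p^2})P(G_\pm). \]
Next, $BG_\pm\to B\tG$ is a circle bundle. As $\theta_0\neq0$, we have
$H^2(B\tG)=H^2(V)$. The Euler class of the bundle spans the kernel of
$H^2(V)\to H^2(G_\pm)$, so it is a nonzero multiple of $\alpha_\pm$. Since
$H^*_{\tG}(\Sigma)=H$, the Gysin sequence gives
\[ P(H^*_{G_\pm}(\Sigma))=P(H/\alpha_\pm H)+sP(\ker(\alpha_\pm|H)), \]
which equals both of the stated expressions.
\end{proof}

The same construction applied to a symplectic plane $V'$ gives an action of $V'$
on $X'=\mathbb{CP}^{p-1}$. Write $H':=H^*_{V'}(X')$ and
$H^*(V')=\F[x,y]\otimes\Lambda(\xi,\eta)$. The ring $H'$ is the quotient of the
ring in \cite[Theorem 2]{leary} by the polynomial generator called $z$ there.
We need the following part of that result.

\begin{theorem}[Leary] \label{learythm}
The image of $H^*(V')$ in $H'$ is
\[ B':=H^*(V')/(x\eta-y\xi,\ x^p\eta-y^p\xi,\ x^py-xy^p). \]
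It has a vector space complement with basis $c_2,\dots,c_{p-1}$, where $c_i$ has
weight $i$. For $i<p-1$, the class $c_i$ is killed by $\xi,\eta,x,y$. The class
$c_{p-1}+x^{p-1}$ is killed by $\xi,x$, and $c_{p-1}+y^{p-1}$ is killed by
$\eta,y$.
\end{theorem}

The fixed points in $X'$ of a line $\ell'\subset V'$ form a single orbit
$V'/\ell'$. So there is a restriction map $H'\to\bigoplus_{\ell'}H^*(\ell')$.
Let $T'$ be its kernel and $F'$ its image.

\begin{lemma} \label{planelemma}
\textup{(a)} The classes $\xi\eta$ and $c_i$, $2\leq i\leq p-2$, form a basis of
$T'$, and they are killed by $\xi,\eta,x,y$. The class $\xi\eta$ kills all
elements of $H'$ of positive degree.

\textup{(b)} The image of $B'$ has codimension one in $F'$, and
\[ P(F')=1+\frac{s(1+[p]_q)}{1-s}+q^{p-1}. \]

\textup{(c)} A nonzero homogeneous element of $F'$ supported on one line has
degree at least $2p-2$.
\end{lemma}
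\begin{proof}
The polynomial $w=x^py-xy^p$ is the product of equations of the $p+1$ lines.
The even part of $B'$ is $\F[x,y]/(w)\oplus\F\xi\eta$, and $\beta$ maps the odd
part isomorphically onto $(x,y)/(w)$. Hence $B'\cap T'=\F\xi\eta$. By the
relations, $c_i$ restricts to zero on every line if $i<p-1$, while $c_{p-1}$
restricts to minus the $(p-1)$st power of a generator of $H^2(\ell')$. So
$c_{p-1}+y^{p-1}$ is supported on exactly one line. On the other hand, a nonzero
polynomial of weight at most $p-1$ is nonzero on at least two lines. All the
assertions follow, using $\beta$ to treat odd degrees in (c).
\end{proof}

We return to $X$. A subspace $U\subset V$ has fixed points only if it is
isotropic. For a Lagrangian $L$, the set $X^L$ is a single orbit $V/L$. For a
line $\ell$, choose a decomposition $\ell^\perp=\ell\oplus V'$. Then $X^\ell$
consists of $p$ copies of $X'$, permuted transitively with stabilizer
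$\ell^\perp$. Thus
\begin{equation} \label{fixedeqn}
H_V^*(X^L)=H^*(L),\qquad H_V^*(X^\ell)=H^*(\ell)\otimes H'.
\end{equation}
Here $\Omega$ acts by restriction to $L$ and to $\ell^\perp$ respectively. In
particular $\omega$ acts as $0$ and as $\xi\eta$.

Let $\fp$ be a homogeneous prime of $S$, and let $U$ be the common kernel of the
linear forms in $\fp$. For each point outside $X^U$, some linear form not in
$\fp$ vanishes on its stabilizer. So the localization theorem
\cite[\S4]{quillenspectrum} gives
\begin{equation} \label{localeqn}
H_\fp\cong H_V^*(X^U)_\fp .
\end{equation}
We invert only homogeneous elements, and take lengths of graded modules. The
only prime with $U=\ell$ is the ideal $\fp_\ell$ of $\ell$, and
$H^*(\ell)_{\fp_\ell}$ has length $1$ in each parity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Koszul complexes}
Let $I\subset S$ be generated by the polynomials $z^pz'-zz'^p$, where $z,z'$ run
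over the four variables. It contains $u_1$ and $u_2$. The first part of the
next Lemma is well known; see \cite{mercierrolland}.

\begin{lemma} \label{pointslemma}
\textup{(a)} We have $I=\bigcap_\ell\fp_\ell$ and $P(S/I)=\mathsf{h}$. Neither
$S/I$ nor $S/(I,x_1)$ has $\fm$-torsion.

\textup{(b)} The ring $R:=S/(u_1)$ is a domain, and $u_2\neq0$ in $R$.
\end{lemma}
\begin{proof}
Call the variables $z_1,\dots,z_4$. Modulo $I$, every nonconstant monomial is
congruent to one of the form $z_i^m\prod_{j>i}z_j^{e_j}$ with $m\geq1$ and all
$e_j<p$. Those of a given weight are independent as functions on $V$: set
$z_1=\cdots=z_{i-1}=0$ and $z_i=1$ for $i=4,3,2,1$ in turn. Hence
$I=\bigcap\fp_\ell$, and
\[ P(S/I)=1+\frac{q}{1-q}\bigl(1+[p]_q+[p]_q^2+[p]_q^3\bigr)=\mathsf{h}. \]
The same argument in three variables applies to $S/(I,x_1)$.

Up to sign, the partial derivatives of $u_k$ are the $p^k$th powers of the
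variables. So $u_1$ defines a smooth surface in $\Pp^3$, and is irreducible.
The gradients of $u_1$ and $u_2$ are proportional only at the finitely many
$\F$-rational points of $\Pp^3$, so $u_1$ does not divide $u_2$.
\end{proof}

The kernel of $x_1$ on $S/I$ is $J/I$, where $J$ is the ideal of the $p^3$
rational points with $x_1\neq0$. This ideal is generated by the regular sequence
$z^p-x_1^{p-1}z$, for $z=y_1,x_2,y_2$. Hence
\begin{equation} \label{jeqn}
P(J/I)=\mathsf{h}-\frac{[p]_q^3}{1-q}.
\end{equation}

For subquotients of $\Omega$, a numerical superscript will denote exterior
degree. Isomorphisms with ideals of $S$ may shift degrees. Multiplication by
$\theta_0$ makes $\Omega$ the Koszul complex on the four variables. Put
$A:=\Omega/\theta_0\Omega$ and $K:=\ker(\theta_0|\Omega)$. Then $A^4=\F\nu$, and
multiplication by $\theta_0$ gives
\[ A^k\cong K^{k+1}\quad(k\leq2),\qquad A^3\cong\fm\nu\subset S\nu=K^4. \]
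So there is a unique map $\delta:K\to A^{\leq3}$ with
$\theta_0\delta(\gamma)=u_1\gamma$. It is injective and $S$-linear, and it
anticommutes with multiplication by $\theta_1$. Since
$\theta_0\theta_1\omega=-u_1\nu$, it is given by
\[ \delta(\theta_0\gamma)=u_1\gamma,\qquad \delta(\nu)=-\theta_1\omega. \]
Define
\begin{gather*}
\bA:=A/\delta K=\Omega/(\theta_0,u_1,\theta_1\omega),\qquad
Z:=\ker(\theta_1|\bA),\\
B:=\bA/\theta_1\bA,\qquad C:=Z/\theta_1\bA\subset B.
\end{gather*}

\begin{lemma} \label{koszullemma}
\textup{(a)} We have $C=\omega B=C^2\oplus C^3\oplus C^4$, where
$C^2=(S/I)\omega$, $C^3\cong\fm/I$ and $C^4=\F\nu$. Thus
$P(C)=\mathsf{c}+q^2$.

\textup{(b)} The $R$-modules $\bA^{\leq3}$ and $B/C$ are torsion-free.
Multiplication by $\theta_0$ and by $\theta_0\theta_1$ gives
$Z^3=\bA^3\cong\fm/(u_1)$ and $B^2/C^2\cong I/(u_1)$ respectively. Moreover
$P(B/C)=\mathsf{b}$.

\textup{(c)} The module $B^1$ has depth at least $2$, and the local cohomology
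$H^1_\fm(Z^2)$ is one-dimensional.
\end{lemma}
\begin{proof}
The ideal of coefficients of $\theta_0\theta_1$ is $I$, which has grade $3$.
Saito's division lemma \cite{saito} says that if $\gamma\in\Omega^k$, with $k$
less than this grade, and $\theta_0\theta_1\gamma=0$, then
$\gamma\in(\theta_0,\theta_1)$. Therefore the complex $(A,\theta_1)$ has
cohomology $\fm/I$ at $A^3$, $\F\nu$ at $A^4$, and none elsewhere. Likewise the
only cohomology of $(K,\theta_1)$ is $(S/I)\nu$. The map between them induced by
$\delta$ is multiplication by $u_1\in I$, so it is zero. The long exact sequence
now gives the components of $C$. The class $\omega$ generates $C^2$ because
$\theta_1\omega=-\delta(\nu)$, and it generates $C$ because
$\Omega^3=\omega\Omega^1$ and $\omega^2=2\nu$. This proves (a).

For $k\leq2$, the Koszul resolution shows that $A^k$ has depth at least $2$ and
is locally free away from $\fm$. So $\bA^k=A^k/u_1A^k$ is torsion-free over $R$.
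The same holds for $\bA^3\cong\fm/(u_1)$, and hence for
$B/C\cong\theta_1\bA\subset\bA^{\leq3}$. The submodule $\theta_1\bA^2$ of
$\bA^3$ corresponds to $I/(u_1)$. Also $B^0=R$, and $B^1$ is the cokernel of the
injection $(\theta_0,\theta_1):R^2\to R^4$. Thus
\[ P(B/C)=P(R)+s(4-q-q^p)P(R)+q^{-p}(P(R)-\mathsf{h})=\mathsf{b}. \]

Since $R$ has depth $3$ and $S/I$ has depth $1$, both $B^1$ and $I/(u_1)$ have
depth at least $2$. The exact sequences
\begin{gather*}
0\to Z^2\to\bA^2\to I/(u_1)\to0,\qquad
0\to A^2\xrightarrow{u_1}A^2\to\bA^2\to0,\\
0\to A^2\to\Omega^3\to\fm\to0
\end{gather*}
now give
$H^1_\fm(Z^2)\cong H^1_\fm(\bA^2)\cong H^2_\fm(A^2)\cong H^1_\fm(\fm)\cong\F$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The spectral sequence}
The Serre spectral sequence converging to $H$ has $E_2=\Omega[t]/(t^{p^2})$,
where we scale $t\in H^2(X)$ so that $d_3t=\theta_0$. We call the row containing
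$t^j$ \emph{row $j$}. There is a corresponding increasing filtration of $H$ by
$\Omega$-submodules, whose $j$th quotient $\gr_jH$ is row $j$ of $E_\infty$. Its
bottom term is the image $B_\infty$ of $\Omega$.

We use Kudo's theorem \cite{kudo}: if a fibre class $z$ of degree $2m$
transgresses to $\theta$, then $z^p$ transgresses to $\mathcal{P}^m\theta$, and
$\theta z^{p-1}$ survives to $E_{2m(p-1)+1}$, where its differential is
$-\beta\mathcal{P}^m\theta$. Signs in differentials will not matter.

\begin{theorem} \label{ssthm}
The nonzero rows of $E_\infty$ are as follows.
\begin{enumerate}
\item Row $0$ contains $C$, and
\[ B_\infty/C\cong S/(u_1,u_2)\ \oplus\ N\ \oplus\ I/(u_1,\fm u_2). \]
The summands are the images of $\Omega^0,\Omega^1,\Omega^2$, and $N$ has no
$\fm$-torsion.
\item Row $pi$ is $Ct^{pi}$, for $1\leq i\leq p-2$.
\item Every other row $j$ with $j\leq p^2-3$ and $j\not\equiv-1\pmod p$ is
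$\F\nu t^j$.
\end{enumerate}
Moreover $P(H)=\mathsf{H}$.
\end{theorem}
\begin{proof}
Row $j$ of $E_4$ is $A$ if $j\equiv0$, is $K$ if $j\equiv-1$, and is $\F\nu$
otherwise. This page is generated over $\Omega[t^p]$ by $1$, $\theta_0t^{p-1}$
and the $\nu t^j$ with $1\leq j\leq p-1$. Below row $p-1$ the only classes of
odd degree lie in row $0$, and form a torsion-free $S$-module. Since $\fm$ kills
$\nu t^j$ for $j\leq p-2$, Kudo's theorem gives $E_4=E_{2p-1}$. The map $K\to A$
given by $d_{2p-1}$ agrees up to sign with $\delta$ on $\theta_0\Omega$, which
contains $\fm\nu$. By torsion-freeness it does so on $\nu$ as well.

So row $j$ of $E_{2p+1}$ is $\bA$ if $j\equiv0$, is zero if $j\equiv-1$, and is
$\F\nu$ otherwise. Now $d_{2p+1}(t^p)=\theta_1$. Put $m:=p(p-1)$. On
$E_{2p+2}$, row $0$ is $B$, row $pi$ is $C$ for $1\leq i\leq p-2$, row $m$ is
$Z$, and the other rows are unchanged. By Lemma \ref{koszullemma}, this page has
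no $\fm$-torsion in odd degrees. It is generated over $\Omega$ by $1$,
$\theta_1t^m$, the $\omega t^{pi}$ and the $\nu t^j$.

Localize at $\fp=\fp_\ell$. By \eqref{fixedeqn}, \eqref{localeqn} and Theorem
\ref{learythm}, the module $(H/B_\infty)_\fp$ has length $2(p-2)$. No remaining
differential can end in row $m$, so $(\gr_mH)_\fp$ is a submodule of $Z_\fp$ of
finite length. It is zero by Lemma \ref{koszullemma}(b). The only other rows
which can contribute are the $p-2$ copies of $C_\fp$, each of length $2$.
Therefore every later differential starting or ending in one of these rows
vanishes at $\fp$.

Suppose that $2p+2\leq r\leq2m+1$ and $E_r=E_{2p+2}$. The class $d_r(\nu t^j)$
has odd degree and is killed by $\fm$, so it is zero. Unless $i=p-1$ and
$r=2m+1$, the class $d_r(\omega t^{pi})$ is killed by $I$ and vanishes at every
$\fp_\ell$. It is then $\fm$-torsion, and so it is also zero. By Kudo's theorem
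for $t^p$, we conclude that $E_{2p+2}=E_{2m+1}$, and that the only nonzero
component of $d_{2m+1}$ is a map
\[ \kappa:Z\to B,\qquad \kappa(\theta_1\gamma)=\pm u_2\gamma,\quad
\kappa(\nu)=0. \]

Let $\bar\kappa:Z^{\leq3}\to B/C$ be the induced map of torsion-free
$R$-modules. Over the fraction field of $R$, multiplication by $\theta_1$
identifies its target with its source, and $\bar\kappa$ becomes multiplication
by $\pm u_2$. So $\bar\kappa$ is injective and lowers exterior degree by one.
It follows that $\ker\kappa=\F\nu$, and that $C$ embeds in $B/\kappa Z$ with
quotient
\[ S/(u_1,u_2)\ \oplus\ B^1/\bar\kappa Z^2\ \oplus\ I/(u_1,\fm u_2). \]
By Lemma \ref{koszullemma}(c), the $\fm$-torsion of the middle summand is
one-dimensional. All remaining differentials start from classes $\nu t^j$ with
$j>m$, and have $\fm$-torsion image of odd degree. So their ranks add up to at
most one.

We claim that $\theta_2\neq0$ in $B^1/\bar\kappa Z^2$. The part of $Z^2$ of
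degree $2p$ lies in $S\omega$, so otherwise $\theta_2$ would be an $S$-multiple
of $\psi:=\bar\kappa(\omega)$. Put $w=x_1^py_1-x_1y_1^p$ and
$\gamma=x_1\eta_1-y_1\xi_1$. Using $\theta_0=u_1=0$, one finds that
$\theta_1\gamma=w\omega$ in $\bA$, whence $w\psi=\pm u_2\gamma$. The Bockstein
induces an $S$-linear map $B^1\to R$ which kills $\gamma$, and therefore kills
$\psi$. It sends $\theta_2$ to $u_2\neq0$, which proves the claim.

However, $\theta_2=\mathcal{P}^p\theta_1$ is zero in $H$. So there is exactly
one more nonzero differential. It hits $\theta_2$, which must span the
$\fm$-torsion of $B^1/\bar\kappa Z^2$, and for degree reasons its source is
$\nu t^{p^2-2}$. This gives (1)--(3).

Finally, $P(Z^{\leq3})=s^{2p+1}\mathsf{b}+\mathsf{c}$, so
\[ P(B_\infty)=\mathsf{b}+\mathsf{c}+q^2
-s^{2m+1}(s^{2p+1}\mathsf{b}+\mathsf{c})-sq^{p^2}. \]
The surviving classes $\nu t^j$, in all rows together, have series
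$\mathsf{v}$. Adding the rows gives $P(H)=\mathsf{H}$.
\end{proof}

Let $\epsilon\in B_\infty/C$ be the element corresponding to
$u_2\in I/(u_1,\fm u_2)$. Its weight is $p^2-p+1$. We record an immediate
consequence of the Theorem.

\begin{corollary} \label{torsioncor}
The $\fm$-torsion of $B_\infty/C$ is $\F\epsilon$, and that of a nonzero row
$j\geq1$ of $E_\infty$ is $\F\nu t^j$. These classes have distinct degrees.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Restriction to Lagrangians}
Let $T$ be the kernel and $F$ the image of the restriction map
$H\to\bigoplus_LH^*(L)$, where $L$ runs over the Lagrangians of $V$. By
\eqref{localeqn}, $T$ is the largest submodule of $H$ of Krull dimension at most
one. It is supported at $\fm$ and the $\fp_\ell$, and
\begin{equation} \label{tlocaleqn}
T_{\fp_\ell}=(H^*(\ell)\otimes T')_{\fp_\ell},\qquad
F_{\fp_\ell}=(H^*(\ell)\otimes F')_{\fp_\ell}.
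\end{equation}

Let $\ell_0$ be the line for which $\ell_0^\perp$ is the hyperplane $x_1=0$, so
that $H^*(\ell_0)=\F[y_1]\otimes\Lambda(\eta_1)$. The inclusion
$\iota:X^{\ell_0}\to X$ has complex codimension $p^2-p$. It gives an
$\Omega$-linear push-forward
\[ \iota_*:H^*(\ell_0)\otimes H'\to H, \]
whose image is killed by $x_1$. The composite $\iota^*\iota_*$ is multiplication
by the equivariant Euler class $\Phi$ of the normal bundle.

\begin{lemma} \label{pushlemma}
The map $\iota_*$ induces an isomorphism from $H^*(\ell_0)\otimes F'$ onto
$\ker(x_1|F)$.
\end{lemma}
\begin{proof}
An element of $F$ is killed by $x_1$ exactly when it vanishes on all Lagrangians
not containing $\ell_0$. Let $L\supset\ell_0$. The tangent space to $X$ at a
point of $X^L$ is the sum of the nontrivial characters of $L$. Hence
\[ \Phi|_L=\pm\prod_{\ell\subset L,\ \ell\neq\ell_0}\lambda_\ell^{p-1}, \]
where $\lambda_\ell$ is a linear form on $L$ with kernel $\ell$. This is not a
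zero divisor, so the induced map is well defined and injective.

Let $g\in H$ vanish on all Lagrangians not containing $\ell_0$, and let
$L\supset\ell_0$. If $\ell\neq\ell_0$ is a line of $L$, then $g$ vanishes on
every Lagrangian through $\ell$ other than $L$. Apply Lemma \ref{planelemma}(c)
to the image of $g$ in $H^*(\ell)\otimes F'$. It shows that
$\lambda_\ell^{p-1}$ divides $g|_L$. Thus $\Phi|_L$ divides $g|_L$.

As a polynomial in $y_1$, the class $\Phi$ has leading term $\pm y_1^{p^2-p}$.
So we can write $\iota^*g=\Phi g'+g''$, where $g''$ involves only lower powers
of $y_1$. On each $L\supset\ell_0$ the remainder $g''$ is divisible by
$\Phi|_L$, and is therefore zero. Hence $g-\iota_*g'\in T$.
\end{proof}

Give $T$ the filtration induced from $H$.

\begin{proposition} \label{tprop}
We have $C\subset\gr_0T$ and $(\gr_0T)/C=\F\epsilon$. The rest of $\gr T$ is
spanned by the rows $Ct^{pi}$ with $1\leq i\leq p-3$, and by all the surviving
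classes $\nu t^j$ except $\nu t^{p^2-p-2}$ and $\nu t^{p^2-3}$.
\end{proposition}
\begin{proof}
Put $O:=S/(u_1,u_2)$. This is a complete intersection of dimension $2$. Since
$O/IO=S/I$ has depth $1$, the ideal $IO$ is also Cohen--Macaulay of dimension
$2$. By Theorem \ref{ssthm}, $T$ contains $C$ and the lifts of $\epsilon$, and
the even part of the image of $B_\infty$ in $F$ is $O\oplus IO$. Define
\[ D:=F^{\ev}/(O\oplus IO)=\bigl(H/(T+B_\infty)\bigr)^{\ev}. \]
As $F$ has no $\fm$-torsion and $O\oplus IO$ has depth $2$, the module $D$ has
no $\fm$-torsion. By \eqref{localeqn} and Lemma \ref{planelemma}(b), it is
supported at $\fm$ and the $\fp_\ell$, and $D_{\fp_\ell}$ has length one, with
generator $c_{p-1}$. In particular $ID=0$.

Let $S_L$ be the polynomial part of $H^*(L)$. Taking polynomial parts gives a
map $D\to(\bigoplus_LS_L)/O$. It is injective at each $\fp_\ell$, because the
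restrictions of $c_{p-1}$ are already polynomials. So it is injective. An
element of $\bigoplus S_L$ is determined by its products with $I$, and we
obtain an embedding
\[ D\hookrightarrow\Hom_O(IO,O)/O=\Ext^1_O(S/I,O). \]
Graded by weight, $O$ is Gorenstein with $a$-invariant $p^2+p-2$. So the last
module is the canonical module of $S/I$ shifted by this amount, and its series
is $-q^{p^2+p-2}\mathsf{h}(q^{-1})$; see \cite[\S\S3.6, 4.4]{brunsherzog}.
Inserting the formula for $\mathsf{h}$, we find that, coefficient by
coefficient,
\begin{equation} \label{boundeqn}
P(D)\leq q^{(p-1)^2}\mathsf{h}+q^{p^2-p}+q^{p^2-1}.
\end{equation}

For $1\leq i\leq p-3$ the weight of $\omega t^{pi}$ is less than $(p-1)^2$. So
this class has a representative in $T$, and $\gr T$ contains $Ct^{pi}$. We have
now found $p-2$ copies of $C$ in $\gr T$. By \eqref{tlocaleqn} they account for
the whole length of each $T_{\fp_\ell}$. Thus the quotient of $\gr T$ by them is
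$\fm$-torsion. By Corollary \ref{torsioncor}, it is spanned by $\epsilon$ and
some of the $\nu t^j$. If $\mathcal{J}$ indexes the surviving $\nu t^j$ which
are not in $\gr T$, then
\[ P(D)=q^{(p-1)^2}\mathsf{h}+\sum_{j\in\mathcal{J}}q^{j+2}. \]
The first term is the series of the submodule $D_0\cong S/I$ generated by a
representative of $\omega t^{p(p-2)}$. In view of \eqref{boundeqn}, it remains
to show that $D\neq D_0$ in weights $p^2-p$ and $p^2-1$.

In these weights $\ker(x_1|D_0)$ is the part of $J/I$ of weight $p-1$ and $2p-2$
respectively. The first is zero. The second has dimension at most
$\binom{p+1}{2}$. Indeed, an element of $J/I$ is determined by its values on the
hyperplane $x_1=0$ of $V$, where the generators of $J$ agree with linear
functions; so in weight $2p-2$ we only get the values of ternary forms of weight
$p-1$.

On the other hand, by Lemma \ref{pushlemma}, the space
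$\iota_*(\F[y_1]\otimes(F')^{\ev})$ has dimensions $1$ and $\binom{p+1}{2}+1$ in
our two weights. It lies in $\bigoplus S_L$ and is killed by $x_1$. Since $R$ is
a domain, multiplication by $x_1$ is injective on $O$ in weights below $p^2$. So
in these weights the space embeds in $\ker(x_1|D)$, which is therefore larger
than $\ker(x_1|D_0)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The extension classes}
We first compute the image of $\alpha_+=\omega$. It contains one product which
is not visible on $E_\infty$.

\begin{lemma} \label{hiddenlemma}
The class $\omega\,\iota_*(1)$ does not lie in $C$.
\end{lemma}
\begin{proof}
Put $m=p(p-1)$, and suppose that $\omega(\iota_*(1)-g)=0$ for some $g\in S$ of
weight $m$. Let $\mathbf{t}$ generate $H^2(X;\Z)=H^2(BS^1;\Z)$. The class
$\iota_*(1)-g$ has an integral lift restricting to $\pm p\,\mathbf{t}^m$ on $X$,
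because $X^{\ell_0}$ is a union of $p$ linear subspaces. A nonzero multiple of
$\omega$ lifts to the Chern class of the character $\tG\to\tG/G_+$, which
restricts to $\pm p\,\mathbf{t}$. The product of these lifts is divisible by
$p$. So there is an integral class $\phi$ restricting to
$p\,\mathbf{t}^{m+1}$.

By Theorem \ref{ssthm}, the rows $j\geq m$ of $E_\infty$ vanish in total degree
$2m+2$. Hence the mod $p$ reduction of $\phi$ vanishes over the $3$-skeleton of
$BV$. The Borel construction of $X$ is an $S^{2p^2-1}$-bundle over $B\tG$, and
$2m+2<2p^2-1$. So we may regard $\phi$ as a class on $B\tG$ with the same two
properties.

Pull $\phi$ back along the multiplication map $B\tG\times BS^1\to B\tG$, and let
$\phi_1\in H^2(B\tG;\Z)$ be the coefficient of $\mathbf{t}^m$. This map lies
over $BV$. So the reduction of $\phi_1$ vanishes over the $3$-skeleton, and is
therefore zero. Thus $\phi_1$ is $p$ times the Chern class of a character of
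$\tG$. Every character kills the commutator subgroup $\Z/p\subset S^1$, so the
restriction of $\phi_1$ to $BS^1$ is divisible by $p^2$. But this restriction is
$(m+1)p\,\mathbf{t}$, a contradiction.
\end{proof}

\begin{proposition} \label{plusprop}
$P(\alpha_+H)=\mathsf{c}+q^2[p-1]_{q^p}+q^{p^2-p+1}$.
\end{proposition}
\begin{proof}
We have $\omega B_\infty=C$. By \eqref{localeqn} and Lemma \ref{planelemma}(a),
the quotient $\omega H/C$ vanishes at every homogeneous prime other than $\fm$.
So its associated graded module is spanned by some of the classes in Corollary
\ref{torsioncor}.

For $\nu t^j$ to occur, $E_\infty$ must have a nonzero class of total degree
$2j+2$ in row $j$ or above. This forces $j=pi$ with $1\leq i\leq p-2$. These
classes do occur, since $\omega\cdot\omega t^{pi}=2\nu t^{pi}$. By Lemma
\ref{hiddenlemma}, $\omega H/C$ is nonzero in weight $p^2-p+1$, so $\epsilon$
occurs too. Adding $P(C)=\mathsf{c}+q^2$ gives the formula.
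\end{proof}

For $\alpha_-=\omega+x_1$ we compute the kernel, beginning with its intersection
with $T$.

\begin{lemma} \label{kerlemma}
The series of $\ker(\alpha_-|T)$ is
\[ (s+q)[p-2]_{q^p}P(J/I)+\mathsf{v}-q^{p^2-p}-q^{p^2-1}+q^{p^2-p+1}. \]
\end{lemma}
\begin{proof}
Filter $T$ so that the successive layers are $C$, $\F\epsilon$, $\gr_1T$,
$\gr_2T$, and so on. The kernel of $\alpha_-$ on $C$ is the sum of
$(J/I)\omega$, a copy of $J/I$ in $C^3$, and $\F\nu$. By Proposition
\ref{tprop}, the stated series is the sum of the series of the kernels on the
layers. We must therefore show that, for consecutive terms $T_1\subset T_2$ of
the filtration, the connecting map
\[ \partial:\ker(\alpha_-|T_2/T_1)\to T_1/\alpha_-T_1 \]
is zero. This map is $S$-linear and raises degree by $2$. By induction we may
assume that $T_1/\alpha_-T_1$ is filtered by the cokernels of $\alpha_-$ on the
earlier layers.

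By \eqref{tlocaleqn} and Lemma \ref{planelemma}(a), $\alpha_-$ acts on the
finite length module $T_{\fp_\ell}$ through the restriction of $x_1$ to $\ell$.
This action is zero or invertible, and in both cases $\partial$ vanishes at
$\fp_\ell$. So the image of $\partial$ is $\fm$-torsion.

The even part of $C/\alpha_-C$, taken modulo $\nu$, is $S/(I,x_1)$. The odd part
is $\fm/(I+x_1\fm)$, which maps to $S/(I,x_1)$ with kernel $\F x_1$. By Lemma
\ref{pointslemma}(a), the $\fm$-torsion of $C/\alpha_-C$ therefore lies in
degrees at most $4$. This settles the layer $\F\epsilon$.

Now let $T_2/T_1=\gr_jT$ with $j\geq1$. The $\fm$-torsion of $T_1/\alpha_-T_1$
lies in degrees at most $2j+2$ and in the degree of $\epsilon$. The source of
$\partial$ lies in degrees at least $2j+4$. So $\partial$ can be nonzero only on
elements of degree $2(p^2-p)$. But the source has no generator in that degree.
Indeed $\nu t^{p^2-p-2}$ is not in $\gr T$, and the copies of $J/I$ in row $pi$
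are generated in degrees $2pi+2p+1$ and $2pi+2p+2$, with $i\leq p-3$. Hence
$\partial=0$.
\end{proof}

\begin{proposition} \label{minusprop}
$P(\ker(\alpha_-|H))=\mathsf{K}$.
\end{proposition}
\begin{proof}
Suppose that $\alpha_-g=0$. Since $\alpha_-$ acts on $F$ as $x_1$, Lemma
\ref{pushlemma} gives $g'\in H^*(\ell_0)\otimes H'$ with $g-\iota_*g'\in T$. On
$X^{\ell_0}$ the class $\alpha_-$ restricts to $\xi\eta$, which kills
$\iota^*T$. Hence $\Phi\,\xi\eta\,g'=0$. As $\pm\Phi$ is monic in $y_1$, we get
$\xi\eta\,g'=0$, which means that $g'\in H^*(\ell_0)\otimes(H')^{>0}$.
Conversely, every such $g'$ satisfies
$\alpha_-\iota_*g'=\iota_*(\xi\eta\,g')=0$. So the image of
$\ker(\alpha_-|H)$ in $F$ has series
\[ \frac{q^{p^2-p}}{1-s}\bigl(P(F')-1\bigr). \]
Add this to the series in Lemma \ref{kerlemma}, and use \eqref{jeqn} and Lemma
\ref{planelemma}(b).
\end{proof}

We can now deduce Theorem \ref{mainthm}. By Theorem \ref{ssthm},
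$P(H)=\mathsf{H}$. Substituting Proposition \ref{plusprop} into the second
expression of Proposition \ref{gysinprop} gives \eqref{pluseqn}, and
substituting Proposition \ref{minusprop} into the first gives
\eqref{minuseqn}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{bensoncarlson}
{\sc D.~J. Benson and J.~F. Carlson}, {\em The cohomology of extraspecial
groups}, Bull. London Math. Soc., 24 (1992), pp.~209--235; erratum, 25 (1993),
p.~498.

\bibitem{brotohenn}
{\sc C.~Broto and H.-W. Henn}, {\em Some remarks on central elementary abelian
$p$-subgroups and cohomology of classifying spaces}, Quart. J. Math. Oxford (2),
44 (1993), pp.~155--163.

\bibitem{brunsherzog}
{\sc W.~Bruns and J.~Herzog}, {\em Cohen--Macaulay Rings}, Cambridge Univ.
Press, revised~ed., 1998.

\bibitem{diethelm}
{\sc T.~Diethelm}, {\em The mod $p$ cohomology rings of the nonabelian split
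metacyclic $p$-groups}, Arch. Math., 44 (1985), pp.~29--38.

\bibitem{duflot}
{\sc J.~Duflot}, {\em Depth and equivariant cohomology}, Comment. Math. Helv.,
56 (1981), pp.~627--637.

\bibitem{greenking}
{\sc D.~J. Green and S.~A. King}, {\em The computation of the cohomology rings
of all groups of order $128$}, J. Algebra, 325 (2011), pp.~352--363.

\bibitem{greenleary}
{\sc D.~J. Green and I.~J. Leary}, {\em Chern classes and extraspecial groups},
Manuscripta Math., 88 (1995), pp.~73--84.

\bibitem{kudo}
{\sc T.~Kudo}, {\em A transgression theorem}, Mem. Fac. Sci. Kyusyu Univ.
Ser.~A, 9 (1956), pp.~79--81.

\bibitem{leary}
{\sc I.~J. Leary}, {\em The mod-$p$ cohomology rings of some $p$-groups}, Math.
Proc. Cambridge Philos. Soc., 112 (1992), pp.~63--75.

\bibitem{lewis}
{\sc G.~Lewis}, {\em The integral cohomology rings of groups of order $p^3$},
Trans. Amer. Math. Soc., 132 (1968), pp.~501--529.

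\bibitem{mercierrolland}
{\sc D.-J. Mercier and R.~Rolland}, {\em Polyn\^omes homog\`enes qui s'annulent
sur l'espace projectif $\Pp^m(\mathbb{F}_q)$}, J. Pure Appl. Algebra, 124
(1998), pp.~227--240.

\bibitem{minh}
{\sc P.~A. Minh}, {\em Essential cohomology and extraspecial $p$-groups}, Trans.
Amer. Math. Soc., 353 (2001), pp.~1937--1957.

\bibitem{quillenextra}
{\sc D.~Quillen}, {\em The mod $2$ cohomology rings of extra-special $2$-groups
and the spinor groups}, Math. Ann., 194 (1971), pp.~197--212.

\bibitem{quillenspectrum}
{\sc D.~Quillen}, {\em The spectrum of an equivariant cohomology ring: I}, Ann.
of Math. (2), 94 (1971), pp.~549--572.

\bibitem{saito}
{\sc K.~Saito}, {\em On a generalization of de Rham lemma}, Ann. Inst. Fourier,
26 (1976), no.~2, pp.~165--170.

\bibitem{tyvarieties}
{\sc M.~Tezuka and N.~Yagita}, {\em The varieties of the mod $p$ cohomology
rings of extra special $p$-groups for an odd prime $p$}, Math. Proc. Cambridge
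Philos. Soc., 94 (1983), pp.~449--459.

\bibitem{tycalculations}
{\sc M.~Tezuka and N.~Yagita}, {\em Calculations in mod $p$ cohomology of extra
special $p$-groups I}, in Topology and Representation Theory, vol.~158 of
Contemp. Math., Amer. Math. Soc., Providence, RI, 1994, pp.~281--306.

\bibitem{yagita}
{\sc N.~Yagita}, {\em Integral and $BP$ cohomologies of extraspecial $p$-groups
for odd primes}, Kodai Math. J., 28 (2005), pp.~1--30.

\end{thebibliography}
\end{document}
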